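\documentclass[a4paper,11pt]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\CONP}{\mathsf{coNP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\SIG}{\mathsf{\Sigma}_2^{\mathsf{P}}}
\newcommand{\PIP}{\mathsf{\Pi}_2^{\mathsf{P}}}
\newcommand{\DIFF}{\mathsf{D}_2^{\mathsf{P}}}
\newcommand{\DEL}{\mathsf{\Delta}_3^{\mathsf{P}}}
\newcommand{\FDEL}{\mathsf{F}\DEL}
\newcommand{\FROB}{\textnormal{\textsc{Frobenius}}}
\newcommand{\FFROB}{\textnormal{\textsc{FFrobenius}}}
\newcommand{\EFROB}{\textnormal{\textsc{Exact\,Frobenius}}}
\newcommand{\AFROB}{\textnormal{\textsc{Approx\,Frobenius}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\cost}{cost}
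\DeclareMathOperator{\out}{out}

\begin{document}

\title{The Computational Complexity\\ of Finding the Frobenius Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Our main theorem states that computing the Frobenius number is complete for $\FDEL=\FP^{\SIG}$ under Levin reductions. The Frobenius number $g(A)$ of a finite set $A$ of coprime positive integers is the largest integer that is not a sum of elements of $A$, with repetitions allowed. Matsubara proved that deciding $g(A)\geq k$ is $\SIG$-complete. He asked whether computing $g(A)$ is $\FDEL$-complete and whether deciding $g(A)=k$ is $\DIFF$-complete. The main theorem answers the first question. We answer the second by showing that this problem is $\PIP$-complete.

We give two reductions. The first writes the value of any $\FDEL$ function into the last binary digits of $g(A)$. The second writes the max-min value of any circuit into the first binary digits, provided that this value lies between $R$ and $(2-\varepsilon)R$ for a given $R$. Unless the polynomial hierarchy collapses, the constant $2$ is optimal, and the best approximation ratio obtainable with $k$ queries to a $\SIG$ oracle, when randomness and $\NP$ queries are free, is exactly $2^{2^{-k}}$.
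\end{abstract}

\section{Introduction}

The Frobenius problem asks for the largest amount that cannot be paid with coins of given denominations. It dates from the 19th century and is the subject of the monograph~\cite{RA05}. Let $A=\{a_1,\dots,a_n\}$, where $2\leq a_1<\dots<a_n$ and $\gcd(a_1,\dots,a_n)=1$. Only finitely many positive integers fail to be nonnegative integer combinations of $A$, and the largest of them is the \emph{Frobenius number} $g(A)$. For instance, $g(\{5,7,9\})=13$. We use the problem names of~\cite{Mat16}: $\FFROB$ is the problem of computing $g(A)$, $\FROB$ is that of deciding $g(A)\geq k$, and $\EFROB$ is that of deciding $g(A)=k$.

\subsection{Results of This Work}

Matsubara~\cite{Mat16} proved that $\FROB$ is $\SIG$-complete. This places the original problem $\FFROB$ between one query and polynomially many queries to a $\SIG$ oracle. Our main theorem closes this gap: $\FFROB$ is $\FDEL$-complete under Levin reductions (Theorem~\ref{thm:main}). Thus a single Frobenius number can replace any polynomially long sequence of adaptive $\SIG$ queries. This answers the question stated as Conjecture~2 in~\cite{Mat16} affirmatively.

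We derive the main theorem from a structural statement: up to a translation, the largest nonrepresentable integers can form an arbitrary $\CONP$ set (Theorem~\ref{thm:tail}). The same statement shows that $\EFROB$ is $\PIP$-complete (Theorem~\ref{thm:exact}). Hence Conjecture~1 in~\cite{Mat16}, which asks whether $\EFROB$ is $\DIFF$-complete, has a negative answer unless $\SIG=\PIP$.

These results locate the hardness in the last digits of $g(A)$. Our technically deepest result concerns the first digits. Fix $\varepsilon>0$. Given $R$ and a circuit $h$ such that $f=\max_x\min_y h(x,y)$ satisfies $R\leq f\leq(2-\varepsilon)R$, we construct $A$ and $e$ in polynomial time with
\[
 \lfloor g(A)/2^e\rfloor=f
\]
(Theorem~\ref{thm:lead}). The equality is exact, although $f$ may have polynomially many bits. The statement is false for $\varepsilon=0$ unless the polynomial hierarchy collapses (Theorem~\ref{thm:two}).

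From this we obtain the complexity of the Frobenius number at every precision between a factor of $2$ and the exact value (Theorem~\ref{thm:queries}). With randomness and an $\NP$ oracle, $k$ queries to a $\SIG$ oracle give the ratio $2^{2^{-k}}$. For fixed $k$, no smaller constant ratio is possible unless the hierarchy collapses. For growing $k$, an approximation with this ratio still simulates any $k-1$ adaptive queries.

\subsection{Related Work}

\subsubsection{Hardness of the Frobenius Problem}

Ram\'irez-Alfons\'in~\cite{RA96} established $\NP$-hardness under Cook reductions. Matsubara~\cite{Mat16} obtained the $\SIG$-completeness of $\FROB$, and Rothvoss~\cite{Rot26} recently gave a clarified account of that proof. Both of our reductions borrow Matsubara's device: the leading digit limits the number of summands, the base exceeds this number, and a few digits of each summand range over all values. In~\cite{Mat16b}, Matsubara proved that counting the nonrepresentable integers above a given bound is $\#\NP$-complete under parsimonious reductions. That result is the closest predecessor of Theorem~\ref{thm:tail}. It concerns the number of these integers, whereas we prescribe the integers themselves.

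\subsubsection{Algorithms for the Frobenius Problem}

For fixed $n$, Kannan~\cite{Kan92} computes $g(A)$ in polynomial time. For arbitrary $n$, the shortest path method of Nijenhuis~\cite{Nij79} takes pseudopolynomial time. Klein~\cite{Kle22} gives further pseudopolynomial algorithms and conditional lower bounds.

\subsubsection{Computational Complexity}

Krentel~\cite{Kre88,Kre92} classified optimization problems by the number of oracle answers that their values encode. Lemma~\ref{lem:krentel} below is his argument. Chang, Gasarch, and Lund~\cite{CGL97} studied the tradeoff between approximation ratios and $\NP$ queries. Haviv, Regev, and Ta-Shma~\cite{HRT07} showed how to bound the occurrences of universal variables in gap versions of quantified satisfiability. We meet the same difficulty in Lemma~\ref{lem:robust}, where we must also preserve an exact value and tolerate changes to almost all of these variables.

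\subsubsection{Covering Radius Problem}

The number $g(A)+\sum_i a_i$ is the covering radius of a simplex with respect to a lattice~\cite{Kan92}. Constant-factor $\PIP$-hardness of covering radii was proved for linear codes by Guruswami, Micciancio, and Regev~\cite{GMR05}, and for lattices in $\ell_p$ norms with large $p$ by Haviv and Regev~\cite{HR12}. The paper~\cite{GMR05} also gives an Arthur--Merlin protocol for the factor $2$. Section~\ref{sec:strength} adapts the idea of that protocol.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and lists the known results that we use. Section~\ref{sec:tail} contains the first reduction, and Section~\ref{sec:main} applies it to $\FFROB$ and $\EFROB$. Section~\ref{sec:lead} contains the second reduction. Section~\ref{sec:strength} proves its optimality and treats approximation. Section~\ref{sec:conclusion} discusses what remains open.

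\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Concepts and Notations}

For integers $i\leq j$, we write $[i,j]=\{i,\dots,j\}$. Let $S(A)$ be the set of nonnegative integer combinations of $A$. A \emph{gap} is a positive integer outside $S(A)$. We have $a_1-1\leq g(A)<a_n^2$; see~\cite{RA05}. Integers are written in binary unless stated otherwise. We identify $\{0,1\}^m$ with $[0,2^m-1]$, most significant bit first. For a Boolean circuit $h(x,y)$ whose output bits are read as a nonnegative integer, put
\[
 \val(h)=\max_x\min_y h(x,y).
\]

A \emph{constraint system} consists of variables with finite domains and a list of constraints, possibly with repetitions. A constraint is a relation on some of the variables, and the number of these variables is its \emph{arity}.

\subsection{Representations for Positive Integers}

Let $\beta_1,\dots,\beta_J\geq2$ be integers, called \emph{bases}, and let $M=\beta_1\cdots\beta_J$. Every $r\in[0,M-1]$ has a unique expansion $r=\sum_j r[j]\,\beta_1\cdots\beta_{j-1}$ with $r[j]\in[0,\beta_j-1]$. We call $r[j]$ the \emph{digit} at \emph{position} $j$.

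\begin{lemma}\label{lem:carry}
Let $t\geq1$ and $r,\pi_1,\dots,\pi_t\in[0,M-1]$ with $r\equiv\sum_i\pi_i\pmod M$. For every $j$, there is $c\in[0,t-1]$ with $r[j]\equiv c+\sum_i\pi_i[j]\pmod{\beta_j}$. In particular, if $r[j]\geq t$, then some $\pi_i[j]$ is nonzero.
\end{lemma}

\begin{proof}
With $P=\beta_1\cdots\beta_{j-1}$, the carry into position $j$ is $c=\lfloor\sum_i(\pi_i\bmod P)/P\rfloor$, which is less than $t$. If all $\pi_i[j]$ vanish, then $r[j]=c\bmod\beta_j<t$.
\end{proof}

\subsection{Complexity Classes}

We refer to~\cite{AB09} for the polynomial hierarchy and the class $\AM$. The class $\FDEL$ consists of the functions computable in polynomial time with a $\SIG$ oracle, and $\DEL$ is the corresponding class of languages. The class $\DIFF$ consists of the intersections of a $\SIG$ language with a $\PIP$ language. A \emph{Levin reduction} from a function $F$ to a function $F'$ is a pair of polynomial-time maps $\phi,\psi$ with $F(w)=\psi(w,F'(\phi(w)))$ for all $w$. Krentel calls this a metric reduction.

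Consider a polynomial-time machine with an oracle $\{q:\exists u\,\forall y\ P(q,u,y)\}$, where $P$ is decidable in polynomial time. Fix an input $w$. After clocking and padding, the machine asks exactly $k=k(w)$ queries whatever answers it receives, and all strings $u,y$ have a common polynomial length. For $b\in\{0,1\}^k$, let $q_i(b)$ be the query asked after the answers $b_1,\dots,b_{i-1}$. Call $(b,u_1,\dots,u_k)$ \emph{valid} if $P(q_i(b),u_i,y)$ holds for all $y$ and all $i$ with $b_i=1$.

\begin{lemma}[Krentel~\cite{Kre88,Kre92}]\label{lem:krentel}
The largest $b$ occurring in a valid tuple is the sequence of correct oracle answers.
\end{lemma}

\begin{proof}
The correct sequence occurs in a valid tuple. A larger sequence, at the first place where it differs, answers $1$ to a query whose correct answer is $0$. No $u_i$ supports that answer.
\end{proof}

\subsection{Computational Problems}

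In each problem, $A$ is a finite set of integers greater than $1$ with $\gcd(A)=1$.

\begin{problem}[$\FFROB$]\

\noindent Input: $A$.

\noindent Output: $g(A)$.
\end{problem}

\begin{problem}[$\FROB$ and $\EFROB$]\

\noindent Instance: $A$ and a positive integer $k$.

\noindent Question: Is $g(A)\geq k$, respectively $g(A)=k$?
\end{problem}

\begin{problem}[$\gamma$-$\AFROB$]\

\noindent Input: $A$.

\noindent Output: A $\gamma$-approximation of $g(A)$, that is, an integer $G$ with $G\leq g(A)\leq\gamma G$.
\end{problem}

\subsection{Expanders, Codes, and Assignment Testers}

The following known results are needed only from Section~\ref{sec:lead} on.

\begin{fact}[Expanders; see Chapter 21 in~\cite{AB09}]\label{fact:exp}
For every $\lambda>0$, there is $d\geq4$ such that, for every $N$, one can construct in time polynomial in $N$ a $d$-regular multigraph on $N$ vertices whose normalized adjacency matrix $W$ satisfies $\|W\xi\|_2\leq\lambda\|\xi\|_2$ for all $\xi$ orthogonal to the all-ones vector.
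\end{fact}

We write $H_N$ for this graph when $\lambda=1/2$. In $H_N$, every set $Y$ of at most $N/2$ vertices is left by at least $d(1-\lambda)|Y|/2\geq|Y|$ edges.

\begin{fact}[List decoding~\cite{GS00}]\label{fact:code}
For every $\delta>0$, there are a fixed alphabet $\Sigma$, whose size is a power of $2$, and polynomial-time encodings $E\colon\{0,1\}^m\to\Sigma^\nu$, where $m\leq\nu\leq\mathrm{poly}(m)$, with the following property. Given $c\in\Sigma^\nu$, one can list in polynomial time all $x$ such that $E(x)$ and $c$ agree in at least $\delta\nu$ coordinates.
\end{fact}

\begin{fact}[Assignment testers; Section 9 in~\cite{Din07}, see also~\cite{GM07}]\label{fact:test}
There are a constant $\rho>0$ and a polynomial-time algorithm with the following property. Its input is a circuit $\Phi(\omega,y)$ for which $\Omega=\{\omega:\exists y\ \Phi(\omega,y)=1\}$ is nonempty. Its output is a nonempty list of constraints of arity at most $2$, on the bits of $\omega$ and on auxiliary variables with domains of constant size. Every $\omega\in\Omega$ extends to a satisfying assignment. If an assignment violates a fraction $\eta$ of the constraints, then its part $\omega$ is within Hamming distance $\eta|\omega|/\rho$ of $\Omega$.
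\end{fact}

Dinur states this without the witness $y$. To obtain the form above, take enough copies of $\omega$ that their total length is at least $|y|$. Apply her theorem to the circuit that checks $\Phi$ and the equality of the copies, and identify the copies in the output. This loses at most a factor of $2$ in $\rho$.

\section{Prescribing the Largest Gaps}\label{sec:tail}

For a circuit $C(x,y)$ with one output bit and $x\in[0,2^m-1]$, $m\geq1$, let
\[
 X(C)=\{x: C(x,y)=0\text{ for all }y\}.
\]
In this section we realize a translate of $X(C)$ as the set of all gaps beyond a known point.

\subsection{Ideas of the Reduction}

We describe $C$ by clauses and give each clause one position. Each literal yields integers that may have any digit at the clauses containing it. The lowest position holds $x$ in ordinary binary, so consecutive values of $x$ correspond to consecutive integers.

Table~\ref{tab:example} shows the construction for the circuit $o=x\wedge y$. The clause positions have base $4$, and the leading digit stands for $M=2\cdot4^7$. The integers $4M-2$ and $4M-1$ admit at most three summands and have the digit $3$ at every clause. A carry alone cannot produce this digit, so the summands must form a satisfying assignment. Such an assignment exists for $x=1$ but not for $x=0$. From $4M$ on, a fourth summand is available for the clause $(o)$, and every integer is representable. Hence the Frobenius number is $4M-2$.

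\begin{table}[htbp]
\caption{The integers constructed for $o=x\wedge y$, where each $*$ ranges over $[0,3]$}
\label{tab:example}
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cccccccccc}
\hline
Literal & Leading & $x\vee\bar x$ & $y\vee\bar y$ & $o\vee\bar o$ & $\bar o\vee x$ & $\bar o\vee y$ & $o\vee\bar x\vee\bar y$ & $o$ & Lowest\\
\hline
$x$      &1&$*$&0&0&$*$&0&0&0&1\\
$\bar x$ &1&$*$&0&0&0&0&$*$&0&0\\
$y$      &1&0&$*$&0&0&$*$&0&0&0\\
$\bar y$ &1&0&$*$&0&0&0&$*$&0&0\\
$o$      &1&0&0&$*$&0&0&$*$&$*$&0\\
$\bar o$ &1&0&0&$*$&$*$&$*$&0&0&0\\
\hline
\end{tabular}
\end{table}

\subsection{The Reduction}

\begin{theorem}\label{thm:tail}
Given $C$, one can compute in polynomial time an input $A$ of $\FFROB$ and a positive multiple $T$ of $2^m$ such that the gaps that are at least $T$ are exactly the integers $T+x$ with $x\in X(C)$.
\end{theorem}

\begin{proof}
By inserting copy gates, we may assume that all fan-ins and fan-outs are at most $2$ and that the output $o$ is not an input. Introduce one variable for each input bit and each gate, $q$ variables in all. Write $x=\sum_{i=0}^{m-1}x_i2^i$. Take the clause $(v\vee\bar v)$ for every variable $v$, at most four clauses for every gate expressing that its value is correct, and the clause $(o)$. Let $J$ be the number of clauses. Each variable occurs in at most $14$ of them.

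The lowest position has base $2^m$. Above it, each clause has a position of base $q+1$. Thus $M=2^m(q+1)^J$. A \emph{pattern} of a literal $l$ is an integer in $[0,M-1]$ with two properties. Its digit is $0$ at every clause not containing $l$. Its lowest digit is $2^i$ if $l$ is the positive literal $x_i$, and is $0$ for every other literal. Put
\[
 A=\{M+\pi:\pi\text{ is a pattern of a literal}\},\qquad T=(q+1)M-2^m.
\]
The set $A$ has at most $2q(q+1)^{14}$ elements and is computable in polynomial time. Its least element is $M$. The integer $T+x$ equals $qM+r_x$, where $r_x$ has lowest digit $x$ and has the digit $q$ at every clause. We prove two statements.

\medskip\noindent
(I) \emph{Let $r\in[0,M-1]$ have lowest digit $x$. Then $(q+1)M+r\in S(A)$. If $x\notin X(C)$, then also $qM+r\in S(A)$.}

\medskip
Choose $y$, with $C(x,y)=1$ if possible, and evaluate the circuit. The $q$ true literals meet all clauses except possibly $(o)$. If they miss $(o)$, add the literal $o$ to them. For each clause, give the digit of $r$ to one chosen literal in that clause, and give $0$ to the others. This defines one pattern for each chosen literal. Their lowest digits add up to $x$, so the patterns add up to $r$. The corresponding elements of $A$ add up to $qM+r$ if $C(x,y)=1$, and to $(q+1)M+r$ otherwise. Since $M\in A$, (I) follows.

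\medskip\noindent
(II) \emph{If $T+x\in S(A)$, where $x\in[0,2^m-1]$, then $x\notin X(C)$.}

\medskip
Since $T+x<(q+1)M$, a representation has at most $q$ summands. For each summand, fix a literal from which it arises. The patterns add up to $r_x$ modulo $M$. By Lemma~\ref{lem:carry}, every clause contains one of these literals. The $q$ clauses $(v\vee\bar v)$ then force exactly one summand for each variable. Hence the literals form an assignment satisfying all clauses, and its input part $(x',y)$ has $C(x',y)=1$. The lowest digits of the patterns add up to $x'$. Therefore $x'\equiv x\pmod{2^m}$, and $x'=x$. This proves (II).

\medskip
By (I) and $M\in A$, all integers from $T+2^m=(q+1)M$ on lie in $S(A)$. In particular, $\gcd(A)=1$. By (I) and (II), $T+x$ is a gap exactly when $x\in X(C)$.
\end{proof}

Since $g(A)\geq T$ if and only if $X(C)\neq\emptyset$, Theorem~\ref{thm:tail} contains the $\SIG$-hardness of $\FROB$ as a special case.

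\section{The $\FDEL$-Completeness of $\FFROB$}\label{sec:main}

We now apply Theorem~\ref{thm:tail} to the two questions of~\cite{Mat16}. In both applications $X(C)$ is nonempty, so $g(A)=T+\max X(C)$.

\subsection{A Main Theorem}

\begin{theorem}\label{thm:main}
$\FFROB$ is $\FDEL$-complete under Levin reductions. More precisely, let $F\in\FDEL$ have values $F(w)\in[0,2^{p(|w|)}-1]$, where $p$ is a polynomial. Then from $w$ one can compute in polynomial time a set $A$ with
\[
 g(A)\bmod 2^{p(|w|)}=F(w).
\]
In particular, deciding whether $g(A)$ is odd is $\DEL$-complete under Karp reductions.
\end{theorem}

\begin{proof}
As observed in~\cite{Mat16}, membership follows by binary search in $[1,a_n^2]$ with queries to $\FROB\in\SIG$.

For hardness, take an oracle machine for $F$ and an input $w$, and write $p=p(|w|)$. Let $x$ range over concatenations $b\,u_1\cdots u_k\,c$, where $c$ has $p$ bits. Let $X$ be the set of those $x$ for which $(b,u_1,\dots,u_k)$ is valid and $c$ is the output of the machine under the answers $b$, reduced modulo $2^p$. The only quantifier in this condition is the universal one over $y$. Hence $X=X(C)$ for a circuit $C$ computable from $w$ in polynomial time.

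The string $b$ occupies the most significant bits of $x$. By Lemma~\ref{lem:krentel}, the largest element of $X$ has the correct answers $b$, and so it has $c=F(w)$. Theorem~\ref{thm:tail} gives $g(A)=T+\max X$, where $2^p$ divides $T$. Thus $g(A)\bmod2^p=F(w)$. The last assertion is the case $p=1$.
\end{proof}

The reductions from $\FFROB$ to the covering radius of a simplex~\cite{Kan92} and to the local postage stamp problem~\cite{Sha02} use a single query. Hence those two problems are $\FDEL$-hard as well.

\subsection{The Complexity of $\EFROB$}

\begin{theorem}\label{thm:exact}
$\EFROB$ is $\PIP$-complete under Karp reductions. Consequently, it is $\DIFF$-complete if and only if $\SIG=\PIP$.
\end{theorem}

\begin{proof}
We have $g(A)=k$ if and only if $k\notin S(A)$ and $[k+1,k+a_1]\subseteq S(A)$. The first condition is in $\CONP$ and the second is in $\PIP$. Thus the problem is in $\PIP$.

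For hardness, consider a sentence $\forall u\,\exists y\ P(u,y)$, where $P$ is a circuit and $u$ has $m$ bits. Build a circuit $C$ with
\[
 X(C)=\{0\}\cup\{2^m+u: P(u,y)\text{ fails for all }y\},
\]
and apply Theorem~\ref{thm:tail}. Then $g(A)=T$ exactly when the sentence is true.

Finally, $\DIFF$ contains $\SIG$, so a $\DIFF$-hard problem in $\PIP$ forces $\SIG=\PIP$. Conversely, that equality gives $\DIFF=\PIP$.
\end{proof}

Some authors require a Levin reduction to include a third polynomial-time map $\chi$ with $\chi(w,F(w))=g(\phi(w))$. Theorem~\ref{thm:main} cannot be strengthened in this way unless $\DEL=\PIP$. Indeed, $F(w)=1$ would be equivalent to the conjunction of $g(\phi(w))=\chi(w,1)$ and $\psi(w,\chi(w,1))=1$, which is in $\PIP$ by Theorem~\ref{thm:exact}.

\section{Prescribing the Leading Digits of the Frobenius Number}\label{sec:lead}

In Section~\ref{sec:main}, the ratio $g(A)/T$ is exponentially close to $1$. Those instances therefore say nothing about the leading digits. In this section we give a reduction whose output varies over a range of ratio almost $2$ and is still determined to polynomially many digits.

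\subsection{Main Ideas of the Reduction}

We now let the leading digit of a summand express a cost. The Frobenius number then describes a game. The first player chooses a residue modulo $M$, and the second player represents it as cheaply as possible. A residue specifies the values of $N$ input variables of a constraint system. An intended representation is a satisfying assignment with these inputs. It costs a fixed amount $NR$ plus a price that depends on the assignment.

Nearly all of the fixed amount is spent on $N$ summands, one for each input. The second player can ignore an input by buying a second summand for it. With a budget below $(2-\varepsilon)NR$, he can ignore most inputs, but a constant fraction remains. List decoding makes this fraction sufficient to convey the first player's move.

Extra summands also allow him to violate constraints. To obtain an exact value, we must ensure that even a single violation is unprofitable. We do this in two steps. Subsection~\ref{subsec:robust} builds a system in which $k$ violations lower the price by only $O(Rk)$. Subsection~\ref{subsec:coins} lets each constraint be checked by many of the expensive summands, so that $k$ violations cost more than they save.

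\subsection{A Constraint System with a Stable Price}\label{subsec:robust}

A \emph{priced system} is a constraint system in which each value of each variable has a nonnegative integer price. For an assignment $\alpha$, the sum of the prices of its values is denoted by $\price(\alpha)$.

\begin{lemma}\label{lem:robust}
Let $\theta\leq1/2$ be the reciprocal of a positive integer. There are an integer $\Delta$ and a polynomial-time algorithm with the following property. Given $R\geq1$ and a circuit $h$ with values in $[0,R]$, it outputs a priced system and a set $I$ of $N\geq1$ variables, called inputs, with a common domain $\Sigma$, such that:
\begin{enumerate}
\item[(a)] All domain sizes and arities are at most $\Delta$, and each variable occurs in at most $\Delta$ constraints. There are at most $\Delta N$ variables and at most $\Delta N$ constraints.
\item[(b)] Every $z\in\Sigma^I$ extends to a satisfying assignment of price $N\val(h)$.
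\item[(c)] There is $z^*\in\Sigma^I$ such that, if $\alpha$ agrees with $z^*$ on at least $\theta N$ inputs and violates $k$ constraints, then $\price(\alpha)\geq N\val(h)-\Delta Rk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=\val(h)$, $\ell=4/\theta$, and $\delta=\theta/(4\ell)$. By adding dummy bits, assume that the length $m$ of $x$ is at least the bit length of $R$. Let $E\colon\{0,1\}^m\to\Sigma^\nu$ be given by Fact~\ref{fact:code}. Let $s_1,\dots,s_{2\nu}$ consist of $\nu$ copies of $R$, the powers of $2$ not exceeding $R$, and zeros. Every integer in $[0,\nu R]$ is a subset sum of this sequence.

Consider tuples $\omega=(c^1,\dots,c^\ell,p)$ with $c^j\in\Sigma^\nu$ and $p\in\{0,1\}^{2\nu}$. Such a tuple has $\mu\nu$ bits, where $\mu=\ell\log_2|\Sigma|+2$. Call $\omega$ \emph{good} if, for every $x$ such that $E(x)$ agrees with some $c^j$ in at least $\delta\nu$ coordinates, there is $y$ with
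\[
 \nu\,h(x,y)\leq\textstyle\sum_i s_ip_i .
\]
Good tuples exist, since $p$ may be the all-ones vector. The relevant $x$ can be listed in polynomial time, so goodness is an $\NP$ property. Apply Fact~\ref{fact:test} to it, and call the resulting variables, including the bits of $\omega$, the \emph{tester variables}. Let $L$ be the number of resulting constraints, and put $N=\nu L$.

\medskip\noindent\emph{Construction.}
We first ignore the bound on occurrences. Let $d$ be the degree of $H_L$, take $[1,L]$ as its vertex set, discard its loops, and orient its edges arbitrarily. In addition to the tester variables, we use:
\begin{itemize}
\item inputs $z_{i,t}\in\Sigma$, for $i\in[1,\nu]$ and $t\in[1,L]$;
\item variables $p_{i,t}\in\{0,1\}$, for $i\in[1,2\nu]$ and $t\in[1,L]$, where the value $1$ has price $s_i$;
\item for each $i\in[1,\nu]$, each $\sigma\in\Sigma$, and each edge of $H_L$, a flow variable with domain $[-\ell,\ell]$.
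\end{itemize}
All other prices are $0$. Let $\out_{i,\sigma}(t)$ be the net flow out of $t$ for the pair $(i,\sigma)$. Under every assignment, $|\out_{i,\sigma}(t)|\leq d\ell$ and $\sum_t\out_{i,\sigma}(t)=0$. Let $b_{i,\sigma}(t)$ be $\ell-1$ if $z_{i,t}=\sigma$, and $-1$ otherwise. The constraints are:
\begin{itemize}
\item[(T)] each tester constraint, repeated $\nu$ times;
\item[(P)] for each variable $p_{i,t}$, the equality $p_{i,t}=p_i$;
\item[(F)] for each input $z_{i,t}$, one constraint stating that $b_{i,\sigma}(t)\leq\out_{i,\sigma}(t)$ for all $\sigma\notin\{c^1_i,\dots,c^\ell_i\}$.
\end{itemize}
These are $4N$ constraints of bounded arity. The purpose of (F) is to certify that every frequent symbol among $z_{i,1},\dots,z_{i,L}$ appears among $c^1_i,\dots,c^\ell_i$.

\medskip\noindent\emph{Property (b).}
Let $z$ be given. For each $i$, fewer than $\ell$ symbols occur more than $L/\ell$ times among the $z_{i,t}$. Choose $c^1_i,\dots,c^\ell_i$ to include all of them. For any other $\sigma$, we have $\sum_t b_{i,\sigma}(t)\leq0$. Raise some of the entries $-1$ to $0$ to obtain a vector $b'$ with sum $0$. For every vertex set $Y$,
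\[
 \Bigl|\sum_{t\in Y}b'(t)\Bigr|\leq\ell\min(|Y|,L-|Y|),
\]
and the right side is at most $\ell$ times the number of edges between $Y$ and its complement. By the max-flow min-cut theorem, there is an integer flow with values in $[-\ell,\ell]$ and $\out_{i,\sigma}=b'$. These flows satisfy (F).

Choose $p$ with $\sum_i s_ip_i=\nu f$, and put $p_{i,t}=p_i$. Every $x$ has a $y$ with $h(x,y)\leq f$, so $\omega$ is good and (T) can be satisfied. The price is $L\nu f=Nf$.

\medskip\noindent\emph{Property (c).}
Choose $x^*$ with $\min_y h(x^*,y)=f$. Let $\sigma_i$ be the $i$-th symbol of $E(x^*)$, and put $z^*_{i,t}=\sigma_i$. Let $\alpha$ agree with $z^*$ on at least $\theta N$ inputs and violate $k$ constraints. With $K=(d+1)\ell+\mu/\rho$, we claim that
\begin{equation}\label{eq:price}
 \price(\alpha)\geq Nf-(4K/\theta)Rk .
\end{equation}
If $k\geq\theta N/(4K)$, the right side is at most $0$. So assume $k<\theta N/(4K)$.

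Call $i$ \emph{marked} if $z_{i,t}=\sigma_i$ under $\alpha$ for at least $\theta L/2$ values of $t$. At least $\theta\nu/2$ indices are marked. Suppose that $i$ is marked and $\sigma_i\notin\{c^1_i,\dots,c^\ell_i\}$. Then
\[
 \sum_t\bigl(b_{i,\sigma_i}(t)-\out_{i,\sigma_i}(t)\bigr)\geq\ell\theta L/2-L=L .
\]
Each term is at most $(d+1)\ell$, and a positive term means a violated constraint (F). Hence there are at most $(d+1)\ell k/L$ such indices $i$.

The fraction of violated tester constraints is at most $k/N$. By Fact~\ref{fact:test}, some good tuple $\tilde\omega=(\tilde c^1,\dots,\tilde c^\ell,\tilde p)$ differs from $\omega$ in at most $\mu k/(\rho L)$ bits. Consequently, $\sigma_i\in\{\tilde c^1_i,\dots,\tilde c^\ell_i\}$ for at least $\theta\nu/2-Kk/L\geq\theta\nu/4$ indices $i$. Some $\tilde c^j$ therefore agrees with $E(x^*)$ in at least $\delta\nu$ coordinates. Since $\tilde\omega$ is good, $\sum_i s_i\tilde p_i\geq\nu f$. Using $s_i\leq R$ and the constraints (P), we obtain
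\[
 \price(\alpha)\geq L\sum_i s_ip_i-Rk\geq L\Bigl(\nu f-\frac{RKk}{L}\Bigr)-Rk=Nf-(K+1)Rk .
\]
This implies~\eqref{eq:price}.

\medskip\noindent\emph{Property (a).}
Only the tester variables can occur in many constraints. They have no price and are not inputs. We apply the replacement of Papadimitriou and Yannakakis~\cite{PY91}. A tester variable with $j$ occurrences is replaced by $j$ copies, one for each occurrence, with equality constraints along the edges of $H_j$. The new system has $O(N)$ variables and constraints and bounded occurrences, and (b) is preserved.

Given an assignment of the new system that violates $k$ constraints, give each tester variable the most frequent value among its copies. The copies with any one other value form at most half of $H_j$. By expansion, the total number of deviating copies is at most twice the number of violated equalities. Thus we obtain an assignment of the old system with the same inputs, the same price, and at most $2k$ violations. By~\eqref{eq:price}, properties (a) and (c) hold for a sufficiently large constant $\Delta\geq8K/\theta$.
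\end{proof}

\subsection{From the Constraint System to the Frobenius Number}\label{subsec:coins}

\begin{theorem}\label{thm:lead}
For every fixed $\varepsilon>0$, there is a polynomial-time algorithm that, given a positive integer $R$ and a circuit $h$ with $R\leq\val(h)\leq(2-\varepsilon)R$, outputs an input $A$ of $\FFROB$ and an integer $e\geq0$ such that
\[
 \lfloor g(A)/2^e\rfloor=\val(h).
\]
\end{theorem}

\begin{proof}
Put $f=\val(h)$. Choose $\theta\leq\min(1,\varepsilon)/2$ such that $1/\theta$ is a positive integer. Apply Lemma~\ref{lem:robust} to the circuit $\min(R,\max(0,h-R))$, whose max-min value is $f-R$. Let $V$ be the set of variables of the resulting system, so that $N\leq|V|\leq\Delta N$.

\medskip\noindent\emph{Blocks and states.}
We group the constraints by neighborhoods in an expander, as is done for code symbols in~\cite{ABNNR92}. Take the graph of Fact~\ref{fact:exp} on the vertex set $I$ with $\lambda=\theta/(2\Delta)$. Place each constraint on a vertex, with at most $\Delta$ on each.

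For $u\in I$, the \emph{heavy block} $B_u$ consists of $u$ and all variables of the constraints placed on neighbors of $u$. For $v\in V$, there is also a \emph{light block} $\{v\}$. We regard these $N+|V|$ blocks as distinct even if some coincide as sets. A \emph{state} of a block is an assignment to its variables that satisfies every constraint lying entirely within the block. A state of a heavy block has cost $(1-\theta)R$. A state of the light block $\{v\}$ has cost $\theta RN/|V|$ plus the price of the value it gives to $v$. Every cost is at least $\theta RN/|V|$ and becomes an integer when multiplied by $\kappa=|V|/\theta$.

\medskip\noindent\emph{Positions and patterns.}
Put $\beta=2\kappa$, and identify $\Sigma$ with $[0,|\Sigma|-1]$. Each block has its \emph{own position}, of base $|\Sigma|\beta$ for a heavy block and $\beta$ for a light block. There is also a \emph{link position} $(B,B',v,\sigma)$ of base $\beta$ for every ordered pair of distinct blocks $B,B'$, every $v\in B\cap B'$, and every value $\sigma$ of $v$. Order the positions arbitrarily, and let $M$ be the product of their bases.

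A \emph{pattern} of a state $\tau$ of a block $B$ is an integer in $[0,M-1]$ whose digits are as follows.
\begin{itemize}
\item At the own position of $B$, the digit is arbitrary if $B$ is light. It is any element of $[\tau(u)\beta,\ \tau(u)\beta+\beta-1]$ if $B=B_u$.
\item At $(B,B',v,\sigma)$, the digit is arbitrary if $\tau(v)\neq\sigma$.
\item At $(B',B,v,\sigma)$, the digit is arbitrary if $\tau(v)=\sigma$.
\item All remaining digits are $0$.
\end{itemize}
Let $e$ be the least integer with $2^e\geq2R(\kappa N+1)M$. Let $\Lambda$ be the least multiple of $\kappa$ with $\Lambda NM\geq2^e+M$. Define
\[
 A=\{M\}\cup\{\Lambda\cost(\tau)M+\pi:\tau\text{ is a state and }\pi\text{ is a pattern of }\tau\}.
\]
By Lemma~\ref{lem:robust}(a), blocks have bounded size and each variable lies in a bounded number of blocks. Hence each block has $O(1)$ states, and each state has $\beta^{O(1)}$ patterns. Thus $A$ is computable in polynomial time. We prove two statements.

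\medskip\noindent
(I) \emph{Every integer that is at least $\Lambda NfM$ lies in $S(A)$.}

\medskip
Let $r\in[0,M-1]$. For $u\in I$, put $z_u=\lfloor r[j]/\beta\rfloor$, where $j$ is the own position of $B_u$. By Lemma~\ref{lem:robust}(b), $z$ extends to a satisfying assignment $\alpha$ of price $N(f-R)$. Restrict $\alpha$ to each block. The resulting states have total cost
\[
 (1-\theta)RN+\theta RN+N(f-R)=Nf .
\]
Give each block the digit of $r$ at its own position. Give the digit of $r$ at $(B,B',v,\sigma)$ to $B$ if $\alpha(v)\neq\sigma$, and to $B'$ otherwise. This yields one pattern for each of these states, and the patterns add up to $r$. Hence $\Lambda NfM+r\in S(A)$. Since $M\in A$, (I) follows. In particular, $\gcd(A)=1$.

\medskip\noindent
(II) \emph{Some gap is at least $(\Lambda Nf-1)M$.}

\medskip
Take $z^*$ from Lemma~\ref{lem:robust}(c). Let $r^*$ have the digit $z^*_u\beta+\beta-1$ at the own position of each $B_u$, and the digit $\beta-1$ everywhere else. Suppose that $(\Lambda Nf-1)M+r^*$ has a representation. Discard the summands equal to $M$. For each remaining summand, fix a block, a state, and a pattern from which it arises. We say that these are \emph{used}, and count them with multiplicity. The used patterns add up to $r^*$ modulo $M$, and the total cost $D$ of the used states satisfies
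\begin{equation}\label{eq:cheap}
 D<Nf\leq(2-\varepsilon)NR .
\end{equation}
Since every cost is at least $\theta RN/|V|$, fewer than $2|V|/\theta=\beta$ patterns are used. By Lemma~\ref{lem:carry}, at every position some used pattern has a nonzero digit. In particular, every block is used.

Let $Q$ be the set of $u\in I$ for which $B_u$ is used more than once. For $u\notin Q$, let $\tau_u$ be the one used state of $B_u$. Only its pattern contributes to the own position of $B_u$. By Lemma~\ref{lem:carry}, its digit there is $z^*_u\beta+\beta-1-c$ for some $c\in[0,\beta-2]$. Hence $\tau_u(u)=z^*_u$.

Next, let $u\notin Q$ and $v\in B_u$, and let $B'$ be another block containing $v$. The pattern of $\tau_u$ has the digit $0$ at $(B_u,B',v,\tau_u(v))$. The nonzero digit there must come from $B'$, so some used state of $B'$ gives $v$ the value $\tau_u(v)$. It follows that the states $\tau_u$, $u\notin Q$, agree with each other, and that each of their values is also given by a used state of a light block.

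Let $\alpha$ extend all these states $\tau_u$, taking for each remaining variable $v$ the value of any used state of the light block $\{v\}$. The heavy blocks contribute at least $(1-\theta)R(N+|Q|)$ to $D$, and the light blocks contribute at least $\theta RN+\price(\alpha)$. Therefore
\begin{equation}\label{eq:cost}
 D\geq NR+(1-\theta)R|Q|+\price(\alpha).
\end{equation}
If $|Q|\geq(1-\theta)N$, then $D\geq(1+(1-\theta)^2)NR\geq(2-\varepsilon)NR$, contrary to~\eqref{eq:cheap}. Hence $|Q|<(1-\theta)N$, and $\alpha$ agrees with $z^*$ on more than $\theta N$ inputs.

Let $Y$ be the set of vertices all of whose neighbors lie in $Q$. A constraint placed outside $Y$ is satisfied by some $\tau_u$ with $u\notin Q$, and hence by $\alpha$. Let $W$ be the normalized adjacency matrix of the expander, and put $\xi=\mathbf 1_Q-(|Q|/N)\mathbf 1$. On $Y$, the entries of $W\xi$ equal $1-|Q|/N>\theta$. Thus
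\[
 \theta^2|Y|\leq\|W\xi\|_2^2\leq\lambda^2\|\xi\|_2^2\leq\frac{\theta^2|Q|}{4\Delta^2}.
\]
So $\alpha$ violates at most $\Delta|Y|\leq|Q|/(4\Delta)$ constraints. By Lemma~\ref{lem:robust}(c), $\price(\alpha)\geq N(f-R)-R|Q|/4$. Now~\eqref{eq:cost} gives $D\geq Nf$, again contrary to~\eqref{eq:cheap}. This proves (II).

\medskip
The choice of $\Lambda$ gives $2^e+M\leq\Lambda NM<2^e+(\kappa N+1)M$. Together with (I), (II), and $1\leq f\leq2R$, this yields
\[
 2^ef\leq(\Lambda Nf-1)M\leq g(A)<\Lambda NfM<2^e(f+1).\qedhere
\]
\end{proof}

\section{The Strength of the Hardness of the Frobenius Problem}\label{sec:strength}

In this section we show that the range in Theorem~\ref{thm:lead} is optimal. We then determine how many $\SIG$ queries a given precision requires.

\subsection{Optimality of the Constant $2$}

If $u\in S(A)$, then $g(A)-u\notin S(A)$. The next lemma sharpens this classical observation slightly, so that it also applies just below the ratio $2$.

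\begin{lemma}\label{lem:dense}
Let $|A|=n$, and let $j\geq a_1$ be an integer with $g(A)\geq(2-\frac1{2n})j$. Then at least a fraction $\frac1{2n(n+1)}$ of the integers in $[j,j+a_1-1]$ are gaps.
\end{lemma}

\begin{proof}
Put $J=\lceil a_1/(2n)\rceil$ and $s_i=a_i\lceil j/(na_i)\rceil$. Then $J\leq a_1$, $J-1\leq j/(2n)$, and $s_i\geq j/n$. Let $u\in[j,j+J-1]$. If $u=\sum_i x_ia_i\in S(A)$, then $x_ia_i\geq j/n$ for some $i$, and so $u-s_i\in S(A)$. In this case $g(A)-u+s_i$ is not in $S(A)$, and
\[
 g(A)-u+s_i\geq\Bigl(2j-\frac j{2n}\Bigr)-\Bigl(j+\frac j{2n}\Bigr)+\frac jn=j .
\]
Thus, for each of the $J$ values of $u$, one of the $n+1$ maps $u\mapsto u$ and $u\mapsto g(A)-u+s_i$ produces a gap that is at least $j$. One map does so for at least $J/(n+1)$ values, and its images are distinct modulo $a_1$. Subtracting multiples of $a_1$ moves them to distinct gaps in $[j,j+a_1-1]$.
\end{proof}

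\begin{theorem}\label{thm:two}
If the statement of Theorem~\ref{thm:lead} holds for $\varepsilon=0$, then $\PIP\subseteq\AM$ and the polynomial hierarchy collapses.
\end{theorem}

\begin{proof}
Let $w$ be a sentence $\forall x\,\exists y\ P(x,y)$, and put $R=2^{|w|}$. Let $h(x,y)$ be $R$ if $P(x,y)$ holds, and $2R$ otherwise. Compute $A$ and $e$, and put $j=(R+1)2^e$. If $w$ is true, then $g(A)<j$, and hence $a_1\leq j$. If $w$ is false, then $g(A)\geq(2-\frac2{R+1})j$. For all long $w$, this is at least $(2-\frac1{2n})j$, because $n$ is polynomial in $|w|$.

Arthur rejects if $j<a_1$. Otherwise he draws $4n(n+1)$ random integers from $[j,j+a_1-1]$ and accepts if Merlin represents all of them. Merlin can always do so if $w$ is true. If $w$ is false, he succeeds with probability less than $1/3$, by Lemma~\ref{lem:dense}. Hence $\CONP\subseteq\PIP\subseteq\AM$, and $\CONP\subseteq\AM$ collapses the hierarchy~\cite{BHZ87}.
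\end{proof}

\subsection{The Number of Queries Needed for a Given Precision}

Put $\gamma_k=2^{2^{-k}}$. A \emph{$k$-query algorithm} is a randomized polynomial-time algorithm that uses an $\NP$ oracle freely, asks at most $k$ queries to a $\SIG$ oracle, and errs with probability at most $4^{-s}$ on inputs of length $s$.

\begin{theorem}\label{thm:queries}\
\begin{enumerate}
\item[(1)] $\gamma_k$-$\AFROB$ has a $k$-query algorithm, even if $k$ is part of the input and written in unary.
\item[(2)] Let $F(w)$ be computable in deterministic polynomial time with $k(w)$ adaptive $\SIG$ queries, where $k$ is polynomially bounded and polynomial-time computable. Then from $w$ one can compute in polynomial time a set $A$ such that $F(w)$ is computable in polynomial time from $w$ and any $\gamma_{k(w)+1}$-approximation of $g(A)$. If $k$ is constant, a $\gamma_k$-approximation suffices.
\item[(3)] For constants $k\geq0$ and $1\leq\gamma<\gamma_k$, the problem $\gamma$-$\AFROB$ has no $k$-query algorithm unless the polynomial hierarchy collapses.
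\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the following test for an integer $j\geq1$. Accept if $j<a_1$. Otherwise draw polynomially many integers from $[j,j+a_1-1]$, and accept if the $\NP$ oracle finds a gap among them. Acceptance implies $g(A)\geq j$. By Lemma~\ref{lem:dense}, the test accepts with probability exponentially close to $1$ whenever $g(A)\geq(2-\frac1{2n})j$.

The test accepts $1$ and rejects $a_n^2$. Binary search therefore finds an accepted $l$ such that $l+1$ is rejected. With the required probability,
\[
 l\leq g(A)<\Bigl(2-\frac1{2n}\Bigr)(l+1).
\]
If $l+1<2n$, then $g(A)<4n$, and we find $g(A)$ with $\NP$ queries. Otherwise $g(A)\in[l,2l]$. Whenever we know that $g(A)\in[l,u]$, the query $g(A)\geq\lfloor\sqrt{lu}\rfloor+1$ leaves an interval whose endpoints have ratio at most $\sqrt{u/l}$. After $k$ such queries, the lower endpoint is a $\gamma_k$-approximation.

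\medskip
For (2) and (3), we use the following observation. Let $f_0,\dots,f_t$ be positive integers, with $v\mapsto f_v$ computable in polynomial time, such that
\begin{equation}\label{eq:scale}
 f_{v+1}\geq\gamma(f_v+1)\quad(0\leq v<t),\qquad f_t\leq(2-\varepsilon)f_0 .
\end{equation}
Let $h$ be a circuit with values in $[0,t]$, and let $v=\val(h)$. The circuit $(x,y)\mapsto f_{h(x,y)}$ has max-min value $f_v$. Apply Theorem~\ref{thm:lead} to it with $R=f_0$. Every $\gamma$-approximation $G$ of the resulting $g(A)$ satisfies $2^ef_v/\gamma\leq G<2^e(f_v+1)$. By~\eqref{eq:scale}, these ranges are disjoint for distinct $v$. So $v$ can be found from $G$ by binary search.

If $t$ and $\gamma\geq1$ are constants with $\gamma^t<2$, then~\eqref{eq:scale} holds for some $\varepsilon>0$: take a large constant $f_0$ and put $f_{v+1}=\lceil\gamma(f_v+1)\rceil$.

\medskip
(2) Put $k=k(w)$ and $t=2^k-1$. In the setting of Lemma~\ref{lem:krentel}, let $x=(b,u_1,\dots,u_k)$. Let $h(x,y)=b$ if $P(q_i(b),u_i,y)$ holds for all $i$ with $b_i=1$, and let $h(x,y)=0$ otherwise. By that lemma, $\val(h)$ is the sequence of correct answers, from which we can compute $F(w)$. It remains to satisfy~\eqref{eq:scale}.

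For constant $k$, it suffices to note that $\gamma_k^t<2$. In general, take $f_v=10\cdot2^k+9v$ and $\varepsilon=1/10$. Then $f_v+1\leq19\cdot2^k$, and convexity gives $\gamma_{k+1}-1\leq(\sqrt2-1)2^{-k}$. Hence
\[
 \gamma_{k+1}(f_v+1)\leq f_v+1+19(\sqrt2-1)<f_v+9 .
\]

\medskip
(3) Put $t=2^k$, so that $\gamma^t<2$. Consider $t$ instances of a $\SIG$-complete language, and let $v$ be the number of yes instances among them. Let $x$ consist of a subset of the instances and an existential witness for each member. Let $h(x,y)$ be $0$ if $y$ refutes one of the witnesses, and the size of the subset otherwise. Then $\val(h)=v$. Thus a $k$-query algorithm for $\gamma$-$\AFROB$ computes $v$.

For each input length, some random string makes that algorithm correct on all inputs. Fix these strings as advice. Now run the computation under all $2^k$ sequences of answers to its $\SIG$ queries. This uses only the $\NP$ oracle and produces at most $t$ candidates, one of which is $v$. Some $v'\in[0,t]$ is not a candidate. Hence $1^{v'}0^{t-v'}$ is not the characteristic vector of the $t$ instances.

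Amir, Beigel, and Gasarch~\cite{ABG03} proved that a language is in $\PP/\mathrm{poly}$ if, for some constant $t$, one of the $2^t$ possible characteristic vectors of any $t$ instances can be excluded in polynomial time. Their theorem relativizes. Applied relative to the $\NP$ oracle and the advice, it gives $\SIG\subseteq\PP^{\NP}/\mathrm{poly}$. By the relativized Karp--Lipton theorem~\cite{KL80}, the hierarchy collapses to its third level.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

We have shown that $\FFROB$ is $\FDEL$-complete and that $\EFROB$ is $\PIP$-complete. This settles both questions with which~\cite{Mat16} ends. We have also shown that the hardness is spread over the digits of the Frobenius number. Once $g(A)$ is known within a factor of $2$, each further bit of precision corresponds to one more adaptive $\SIG$ query.

One range is not settled by our results. The degree of the running time in Theorem~\ref{thm:lead} depends on $\varepsilon$, so the theorem covers only fixed $\varepsilon$. On the other side, Lemma~\ref{lem:dense} applies only to ratios of at least $2-\frac1{2n}$. We leave open how fast $\varepsilon$ may tend to $0$ as a function of the number $n$ of constructed integers.

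\begin{thebibliography}{99}

\bibitem{ABNNR92}
N.~Alon, J.~Bruck, J.~Naor, M.~Naor, and R.~M. Roth.
Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs.
\emph{IEEE Trans. Inform. Theory}, 38:509--516, 1992.

\bibitem{ABG03}
A.~Amir, R.~Beigel, and W.~Gasarch.
Some connections between bounded query classes and non-uniform complexity.
\emph{Inform. and Comput.}, 186:104--139, 2003.

\bibitem{AB09}
S.~Arora and B.~Barak.
\emph{Computational Complexity: A Modern Approach}.
Cambridge University Press, 2009.

\bibitem{BHZ87}
R.~B. Boppana, J.~H{\aa}stad, and S.~Zachos.
Does co-NP have short interactive proofs?
\emph{Inform. Process. Lett.}, 25:127--132, 1987.

\bibitem{CGL97}
R.~Chang, W.~Gasarch, and C.~Lund.
On bounded queries and approximation.
\emph{SIAM J. Comput.}, 26:188--209, 1997.

\bibitem{Din07}
I.~Dinur.
The PCP theorem by gap amplification.
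\emph{J. ACM}, 54(3), Article 12, 2007.

\bibitem{GM07}
O.~Goldreich and O.~Meir.
Bridging a small gap in the gap amplification of assignment testers.
Comment 3 on ECCC TR05-046, 2007; revised 2019.

\bibitem{GMR05}
V.~Guruswami, D.~Micciancio, and O.~Regev.
The complexity of the covering radius problem.
\emph{Comput. Complexity}, 14:90--121, 2005.

\bibitem{GS00}
V.~Guruswami and M.~Sudan.
List decoding algorithms for certain concatenated codes.
In \emph{Proc. STOC}, pages 181--190, 2000.

\bibitem{HR12}
I.~Haviv and O.~Regev.
Hardness of the covering radius problem on lattices.
\emph{Chicago J. Theoret. Comput. Sci.}, 2012.

\bibitem{HRT07}
I.~Haviv, O.~Regev, and A.~Ta-Shma.
On the hardness of satisfiability with bounded occurrences in the polynomial-time hierarchy.
\emph{Theory Comput.}, 3:45--60, 2007.

\bibitem{Kan92}
R.~Kannan.
Lattice translates of a polytope and the Frobenius problem.
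\emph{Combinatorica}, 12:161--177, 1992.

\bibitem{KL80}
R.~M. Karp and R.~J. Lipton.
Some connections between nonuniform and uniform complexity classes.
In \emph{Proc. STOC}, pages 302--309, 1980.

\bibitem{Kle22}
K.-M. Klein.
On the fine-grained complexity of the unbounded SubsetSum and the Frobenius problem.
In \emph{Proc. SODA}, 2022. arXiv:2108.05581.

\bibitem{Kre88}
M.~W. Krentel.
The complexity of optimization problems.
\emph{J. Comput. System Sci.}, 36:490--509, 1988.

\bibitem{Kre92}
M.~W. Krentel.
Generalizations of OptP to the polynomial hierarchy.
\emph{Theoret. Comput. Sci.}, 97:183--198, 1992.

\bibitem{Mat16}
S.~Matsubara.
The computational complexity of the Frobenius problem.
arXiv:1602.05657, 2016.

\bibitem{Mat16b}
S.~Matsubara.
The complexity of the numerical semigroup gap counting problem.
arXiv:1609.06515, 2016.

\bibitem{Nij79}
A.~Nijenhuis.
A minimal-path algorithm for the ``money changing problem''.
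\emph{Amer. Math. Monthly}, 86:832--835, 1979.

\bibitem{PY91}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
\emph{J. Comput. System Sci.}, 43:425--440, 1991.

\bibitem{RA96}
J.~L. Ram\'irez-Alfons\'in.
Complexity of the Frobenius problem.
\emph{Combinatorica}, 16:143--147, 1996.

\bibitem{RA05}
J.~L. Ram\'irez-Alfons\'in.
\emph{The Diophantine Frobenius Problem}.
Oxford University Press, 2005.

\bibitem{Rot26}
T.~Rothvoss.
A note on the $\Sigma_2^P$-completeness of the Frobenius number.
arXiv:2608.30036, 2026.

\bibitem{Sha02}
J.~Shallit.
The computational complexity of the local postage stamp problem.
\emph{SIGACT News}, 33(1):90--94, 2002.

\end{thebibliography}

\end{document}
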